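\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Htm}{H_{\mathrm{tm},\lambda}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof that the Thue--Morse spectrum has Hausdorff dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Lv (2026) proved that the Thue--Morse Hamiltonian satisfies
\[
\dim_H\sigma(\Htm)=1
\]
for every $\lambda\in\R$. Their argument rests on a central limit theorem for an unbounded observable of the doubling map and on a detailed analysis of spectral bands. We give a short proof that uses neither. It consists of one explicit product estimate, the intermediate value theorem and the mean value theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Main Result}

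The spectrum of a discrete Schr\"odinger operator with a substitution potential is often a Cantor set of Lebesgue measure zero \cite{BG93}, and one then asks for its Hausdorff dimension. For the Fibonacci Hamiltonian the dimension tends to $0$ as the coupling grows \cite{DEGT08}. The Thue--Morse Hamiltonian behaves differently. Liu and Qu \cite{LQ15} bounded its spectral dimension from below by $\log2/(140\log2.1)$ at all couplings. Bounds that are uniform in the coupling were later found for the period-doubling model \cite{LQY22} and for generalized Thue--Morse models \cite{LT23}. Recently Liu and Lv \cite{LL26} showed that the Thue--Morse spectrum always has dimension one. The purpose of this paper is to give an elementary proof of their theorem.

Let $\tau$ be the substitution $\tau(a)=ab$, $\tau(b)=ba$, and let
\[
w_{\mathrm{tm}}=\lim_{n\to\infty}\tau^{2n}(a)\boldsymbol{\cdot}\tau^{2n}(a)\in\{a,b\}^{\mathbb Z}
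\]
be the two-sided Thue--Morse sequence. For $\lambda\in\R$, put $v_\lambda(j)=\lambda$ if $w_{\mathrm{tm}}(j)=a$, and $v_\lambda(j)=-\lambda$ otherwise. The Thue--Morse Hamiltonian is the operator
\[
(\Htm\psi)(j)=\psi(j+1)+\psi(j-1)+v_\lambda(j)\psi(j),\qquad\psi\in\ell^2(\mathbb Z).
\]

Write $x_n(E)$ for the trace of the transfer matrix at energy $E$ over the word $\tau^n(a)$. We need two classical facts; see \cite{AP89,B90,LQ15}. The first is the trace recursion
\begin{equation}\label{eq:trace}
x_{n+1}=x_{n-1}^2(x_n-2)+2,\qquad n\ge2,
\end{equation}
with $x_1=E^2-\lambda^2-2$ and $x_2=(E^2-\lambda^2)^2-4E^2+2$. The second is that, for real $E$,
\begin{equation}\label{eq:spec}
|x_n(E)|\le2\ \text{ for infinitely many }n\quad\Longrightarrow\quad E\in\sigma(\Htm).
\end{equation}
For completeness, a proof of \eqref{eq:spec} is included at the end of the paper.

\begin{thm}[Liu and Lv \cite{LL26}]\label{thm:main}
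For all $\lambda\in\R$,
\[
\dim_H\sigma(\Htm)=1.
\]
\end{thm}

\subsection{Sketch of the main ideas}

For $n\ge2$, set
\[
p_n=2-x_n,\qquad q_n=x_{n-1}^2-2-x_n.
\]
Up to sign, $q_n$ is the \emph{deviation} introduced in \cite{LL26}. Since $x_{n-1}^2=4-p_n+q_n$, the recursion \eqref{eq:trace} gives $p_{n+1}=p_n(4-p_n+q_n)$, and then $q_{n+1}=p_{n+1}-p_n(4-p_n)=p_nq_n$. Thus
\begin{equation}\label{eq:Phi}
(p_{n+1},q_{n+1})=\Phi(p_n,q_n),\qquad\Phi(p,q)=\bigl(p(4-p+q),\,pq\bigr),
\end{equation}
with initial values
\[
p_2=4E^2-(E^2-\lambda^2)^2,\qquad q_2=4\lambda^2.
\]

On the invariant line $q=0$, the map $\Phi$ acts as $f(p)=p(4-p)$. This is angle doubling:
\begin{equation}\label{eq:double}
f(c(\theta))=c(2\theta),\qquad\text{where }c(\theta)=2-2\cos\theta.
\end{equation}
Near this line, $N$ steps multiply the deviation by approximately
\[
G(p)=\prod_{i=0}^{N-1}f^i(p).
\]
The problem is to find $2^{N-o(N)}$ branches of $f^N$ on which $G<1$.

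Such branches can be written down. No factor of $G$ exceeds $4$. If the orbit spends its last $m$ steps leaving the fixed point $0$, then the last $m$ factors form roughly a geometric progression, and their product is about $4^{-m^2/2}$. So $m=2\sqrt N$ steps outweigh all the others, \emph{whatever the orbit did before}. Prescribing these steps costs only a factor $2^{-m}$ in the number of branches.

Thickening the branches gives a horseshoe for $\Phi^N$ with $2^{N-o(N)}$ rectangles, on each of which $\Phi^N$ has Lipschitz constant $2^{N+1}$. Reading itineraries as digits, we map a subset of the spectrum onto $[0,1]$ by a H\"older function whose exponent is close to $1$.

\subsection{Some remarks}

The coordinates \eqref{eq:Phi}, up to an affine change, are due to Liu and Lv. So is the plan of treating long blocks of iterates as perturbations of angle doubling, which has a forerunner in the cosine model of \cite{LQ15}. Liu and Lv also observe that the deviation decays superexponentially near the fixed point \cite[Lemma~3]{LL26}, but they use this only to start their construction; Lemma~\ref{lem:start} below is a weaker statement with a shorter proof. For the doubling map itself, Gohlke, Lamprinakis and Schmeling \cite[Section~3]{GLS23} insert sparse runs of zeros into binary expansions to make the Birkhoff sums of $\log(1-\cos2\pi x)$ very negative on a set of full dimension. Lemma~\ref{lem:branches} is a finite form of that device. Coding a horseshoe by itineraries is standard.

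Our argument differs from \cite{LL26} in two ways. First, we use the superexponential decay in every block. We keep a fraction $2^{-O(\sqrt N)}$ of the branches instead of a fixed fraction, which is enough for the dimension. This removes the central limit theorem, the verification of its hypotheses, and the oscillation estimates on dyadic intervals. Second, we work with fixed rectangles in the plane and never need to locate, count or measure spectral bands. This removes the Floquet analysis, the band-length estimate, and the dimension formula for nested structures. No result of \cite{LL26} is assumed.

\subsection{Structure of the paper}

In Sect.~2 we find an interval of energies on which the deviation is small. In Sect.~3 we construct the branches and the rectangles. In Sect.~4 we prove Theorem~\ref{thm:main}.

\section{An interval with small deviation}

We use the intermediate value theorem in the following form.
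\begin{itemize}
\item[$(*)$] If $g$ is continuous on a compact interval $U$ and $g(U)\supset[s,t]$, then $g(U')=[s,t]$ for some compact interval $U'\subset U$.
\end{itemize}
Indeed, one takes a closest pair of points with values $s$ and $t$ as the endpoints of $U'$.

\begin{lemm}\label{lem:start}
For every $\delta>0$ there are an integer $r\ge2$ and a compact interval $I$ such that $p_r(I)\supset[1,3]$ and $|q_r|\le\delta$ on $I$.
\end{lemm}

\begin{proof}
We construct compact intervals $I_n$, $n\ge2$, such that
\[
p_n(I_n)=[0,1],\qquad0\le q_n\le4\lambda^2\,3^{2-n}\ \text{ on }I_n.
\]
Since $p_2(0)\le0$ and $p_2(\sqrt{\lambda^2+2})=4\lambda^2+4$, we get $I_2$ from $(*)$.

Suppose $I_n$ is given. By \eqref{eq:Phi}, we have $p_{n+1}\ge3p_n$ on $I_n$, and $p_{n+1}$ vanishes where $p_n$ does. Hence $p_{n+1}(I_n)\supset[0,3]$, and $(*)$ gives $I_{n+1}\subset I_n$ with $p_{n+1}(I_{n+1})=[0,1]$. On $I_{n+1}$ we have $p_n\le1/3$, so $0\le q_{n+1}\le q_n/3$. This completes the induction.

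We have seen that $p_{n+1}(I_n)\supset[0,3]$, and $0\le q_{n+1}\le q_n$ on $I_n$. So we may take $I=I_n$ and $r=n+1$ with $n$ large.
\end{proof}

\section{From branches to rectangles}

Fix an integer $k\ge4$, and put
\[
N=k^2,\qquad M=2^{N-2k-4},\qquad L=2^{N+1}.
\]

\begin{lemm}\label{lem:branches}
There are pairwise disjoint compact intervals $J_0,\dots,J_{M-1}\subset[1,3]$ such that, for every $j$,

(i) $f^N$ sends one endpoint of $J_j$ to $0$ and the other to $4$;

(ii) $|(f^N)'|<L$ on $J_j$;

(iii) $0\le G<1$ on $J_j$.
\end{lemm}

\begin{proof}
For $0\le j<M$, let $J_j$ be the set of points $p=c(\theta)$ with
\[
\theta=\frac\pi2+\frac{2\pi j}{2^{N-2k}}+\frac t{2^N},\qquad0\le t\le\pi.
\]
These $M$ ranges of $\theta$ are disjoint and lie in $[\pi/2,5\pi/8]$. There $c$ is strictly increasing, $2\le c\le3$ and $\sin\theta>1/2$. Since $N-2k\ge2$, \eqref{eq:double} gives
\begin{equation}\label{eq:tail}
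f^{N-i}(p)=c(2^{N-i}\theta)=c(t/2^i),\qquad0\le i\le2k.
\end{equation}
The case $i=0$ proves (i). Differentiating $f^N(c(\theta))=c(2^N\theta)$, we get
\[
|(f^N)'(p)|=2^N\,\frac{|\sin2^N\theta|}{\sin\theta}<2^{N+1},
\]
which is (ii). Every factor of $G(p)$ lies in $[0,4]$, and \eqref{eq:tail} shows that $f^{N-i}(p)\le(\pi/2^i)^2\le4^{2-i}$ for $1\le i\le2k$. Therefore
\[
0\le G(p)\le4^{N-2k}\prod_{i=1}^{2k}4^{2-i}=4^{k-k^2}<1.\qedhere
\]
\end{proof}

These properties survive near the line $q=0$. Let $T=\Phi^N$.

\begin{lemm}\label{lem:rect}
There are $\delta>0$ and a norm on $\R^2$ such that each of the rectangles $R_j=J_j\times[-\delta,\delta]$ has the following properties.

(i) $T$ maps one vertical side of $R_j$ into $\{p<1\}$ and the other into $\{p>3\}$.

(ii) $\|Tz-Tz'\|\le L\|z-z'\|$ for all $z,z'\in R_j$.

(iii) $T(R_j)\subset\R\times[-\delta,\delta]$.
\end{lemm}

\begin{proof}
By \eqref{eq:Phi}, there are polynomials $P,Q$ such that
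\[
T(p,q)=\bigl(f^N(p)+qP(p,q),\ qQ(p,q)\bigr),\qquad Q(p,0)=G(p).
\]
Hence
\[
DT(p,0)=\begin{pmatrix}(f^N)'(p)&P(p,0)\\0&G(p)\end{pmatrix}.
\]
Let $C=1+\max_{1\le p\le3}|P(p,0)|$ and $\|(u,v)\|=|u|+C|v|$. For $p\in J_j$, Lemma~\ref{lem:branches} gives $|Q(p,0)|<1$ and
\[
\|DT(p,0)\|\le\max\{|(f^N)'(p)|,\,2\}<L.
\]
By continuity and compactness, $|Q|<1$ and $\|DT\|<L$ on every $R_j$ once $\delta$ is small enough. The first inequality gives (iii). The second gives (ii) by the mean value inequality, as $R_j$ is convex. Finally, (i) holds for small $\delta$ by Lemma~\ref{lem:branches}(i) and continuity.
\end{proof}

\section{Coding and Hausdorff dimension}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k\ge4$. Take $\delta$ and the norm from Lemma~\ref{lem:rect}, and then $r$ and $I$ from Lemma~\ref{lem:start}. For $n\ge0$, put
\[
\gamma_n(E)=\bigl(p_{r+nN}(E),\,q_{r+nN}(E)\bigr),
\]
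so that $\gamma_{n+1}=T\circ\gamma_n$. Define
\[
\Lambda=\{E\in I:\gamma_n(E)\in R_0\cup\dots\cup R_{M-1}\text{ for all }n\ge0\}.
\]
If $E\in\Lambda$, then $|x_{r+nN}(E)|\le1$ for all $n$. So $\Lambda\subset\sigma(\Htm)$ by \eqref{eq:spec}. For $E\in\Lambda$, let $j_n(E)$ be the index of the rectangle containing $\gamma_n(E)$, and set
\[
h(E)=\sum_{n\ge0}j_n(E)\,M^{-n-1}.
\]

\emph{The function $h$ maps $\Lambda$ onto $[0,1]$.} Call a compact interval $U$ \emph{$n$-crossing} if $p_{r+nN}(U)\supset[1,3]$ and $|q_{r+nN}|\le\delta$ on $U$. The interval $I$ is $0$-crossing. If $U$ is $n$-crossing and $0\le j<M$, then $(*)$ gives a compact interval $U'\subset U$ with $p_{r+nN}(U')=J_j$. The curve $\gamma_n(U')$ lies in $R_j$ and meets both of its vertical sides. By Lemma~\ref{lem:rect}(i) and (iii), $U'$ is $(n+1)$-crossing. Thus any prescribed sequence of digits $j_0,j_1,\dots$ yields nested compact intervals in $I$, and a point of their intersection lies in $\Lambda$ and has these digits.

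\emph{The function $h$ is H\"older continuous with exponent $\alpha=\log M/\log L$.} Let $\rho>0$ be the least distance between two different rectangles, and let $A$ be a Lipschitz constant of the polynomial curve $\gamma_0$ on $I$. Suppose the digits of $E,E'\in\Lambda$ first differ at index $n$. Applying Lemma~\ref{lem:rect}(ii) $n$ times, we obtain
\[
\rho\le\|\gamma_n(E)-\gamma_n(E')\|\le L^nA\,|E-E'|,
\]
and hence
\[
|h(E)-h(E')|\le M^{-n}=L^{-n\alpha}\le(A/\rho)^\alpha\,|E-E'|^\alpha.
\]
If the digits never differ, then $h(E)=h(E')$.

An $\alpha$-H\"older map satisfies $\dim_Hh(\Lambda)\le\alpha^{-1}\dim_H\Lambda$ \cite[Proposition~2.3]{F03}. Since $h(\Lambda)=[0,1]$, we conclude that
\[
\dim_H\sigma(\Htm)\ge\dim_H\Lambda\ge\alpha=\frac{k^2-2k-4}{k^2+1}.
\]
The right side tends to $1$ as $k\to\infty$. The opposite inequality holds because the spectrum is a subset of $\R$.
\end{proof}

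\noindent\textbf{Remark.} Here is a standard Weyl-sequence proof of \eqref{eq:spec}. Let $|x_n(E)|\le2$ and $\ell=2^n$. Since $aa$ occurs in $\tau^3(a)$, the word $\tau^n(a)\tau^n(a)$ occupies some sites $s-\ell,\dots,s+\ell-1$ of $w_{\mathrm{tm}}$. Extend the potential on these sites $\ell$-periodically. The transfer matrix over a period has an eigenvalue of modulus one. So the periodic equation at energy $E$ has a solution $u$ such that $|u|$ is $\ell$-periodic and $\sum_{j=1}^{\ell}|u(j)|^2=1$. Let $\chi(j)=\max\{0,1-|j-s|/\ell\}$. Then $\|\chi u\|_2^2\ge1/2$, while the sequence
\[
\bigl((\Htm-E)(\chi u)\bigr)(j)=\sum_{\pm}\bigl(\chi(j\pm1)-\chi(j)\bigr)u(j\pm1)
\]
has $\ell^2$ norm at most $2\sqrt2/\ell$. Hence $\dist(E,\sigma(\Htm))\le4\cdot2^{-n}$, and \eqref{eq:spec} follows because the spectrum is closed.

\end{document}
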